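\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Generic smoothness for dg algebras and dg categories}
\author{Claude}
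\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $0$. We prove that a smooth and proper dg category over $k$ which is linear over a projective variety is smooth over a dense open subset of that variety. More generally, we prove the generic smoothness and Bertini theorems for every smooth dg algebra whose homology is finitely generated over a commutative $k$-algebra of finite type. This confirms an expectation of Rennemo, Segal and Van den Bergh.

The proof is by reduction modulo a large prime $p$. The Frobenius on topological Hochschild homology turns a failure of generic smoothness into a free module over a Weyl algebra, and the de Rham cohomology of such a module is too large to occur.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to prove the theorems of Sard and Bertini for noncommutative spaces. Let $k$ be a field of characteristic $0$ and let $S \to R$ be a map of finitely generated commutative $k$-algebras, with $S$ a domain. Let $A$ be a dg $R$-algebra whose total homology is a finitely generated $R$-module. Recall that $A$ is \emph{smooth} over $S$ if it is perfect as a module over the derived tensor product $A \otimes_S A^{op}$. We prove (Theorem \ref{thm:main}) that
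\begin{equation} \label{eq:intro}
A \text{ is smooth over } k \quad \Longrightarrow \quad A[1/g] \text{ is smooth over } S[1/g] \text{ for some } g \neq 0.
\end{equation}
It follows that a smooth and proper dg category which is linear over a projective variety is smooth over a dense open subset. For example, a smooth and proper $\PP^1$-linear category has only finitely many singular fibers. It also follows that a general hyperplane section of a smooth and proper $\PP^n$-linear category is smooth (Corollary \ref{cor:categories}). Linear categories, their critical loci and their hyperplane sections are the basic objects of noncommutative homological projective duality \cite{Pe}.

Rennemo, Segal and Van den Bergh \cite{RSV} proved generic smoothness and the Bertini theorem for ordinary algebras which are finite over $R$. In the introduction to that paper they predict that the same holds for sheaves of dg algebras and for suitable sheaves of smooth dg categories. Their proof shows that the generic fiber has finite global dimension, and then uses the structure theory of algebras finite over their centers to pass from finite global dimension to smoothness.

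This last step is not available in general. The analogue of finite global dimension is the existence of a strong generator, and we do not know whether a proper dg algebra over a perfect field with a strong generator has to be smooth; see \cite{RS} for the connective case. One also cannot reduce to algebras which are finite at the chain level, because a proper dg algebra need not have a finite dimensional model \cite{Ef, Or}. In (\ref{eq:intro}) we assume neither connectivity nor the existence of a finite model, and the proof makes no use of simple modules.

Instead we work with Hochschild homology. The essential case is $S=k[x]$. There is a Kodaira--Spencer class $\chi$ in the second Hochschild cohomology of $A$ relative to $k[x]$, and we have to show that it is nilpotent over $k(x)$. This comes down to showing that certain relative Hochschild homology groups with coefficients are finite dimensional. We reduce modulo $p$, where a Cartier isomorphism relates these groups to the de Rham cohomology of a finitely generated module over the Weyl algebra $\F_p(x)\langle \partial \rangle$. The de Rham cohomology of a free module of rank one is $\F_p(x)$, which has dimension $p$ over the field of constants $\F_p(x^p)$. In our situation the dimension is bounded independently of $p$, so for large $p$ the module is torsion. This gives a finiteness statement for topological Hochschild homology with the B\"okstedt class inverted, and semicontinuity carries it back to characteristic $0$.

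The use of a Cartier isomorphism to study dg algebras in characteristic $0$ is due to Kaledin \cite{Ka}, and its formulation in terms of $THH$ to Mathew \cite{Ma}. The version with coefficients comes from Lipshitz and Treumann \cite{LT} and Lawson \cite{La}. Petrov, Vaintrob and Vologodsky \cite{PVV} related the Kodaira--Spencer class to the $p$-curvature of the Gauss--Manin connection. The idea of controlling $D$-modules through ranks modulo large primes appears in the work of Kontsevich \cite{Ko} and Bitoun \cite{Bi}.

\subsection*{Organization}
In section \ref{sec:KS} we discuss the Kodaira--Spencer class, and in section \ref{sec:Cartier} we prove the Cartier isomorphism in the form we need. Section \ref{sec:Weyl} contains the argument with the Weyl algebra. In section \ref{sec:lift} we deduce a finiteness theorem in characteristic $0$ for algebras defined over $\Z$. In section \ref{sec:spread} we show that the algebras in (\ref{eq:intro}) are defined over finitely generated rings, and in the last section we prove the main results.

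\subsection*{Notation}
We work in $\infty$-categories \cite{Lu}, so all tensor products, mapping objects and quotients of modules are derived. Gradings are homological, and we write $\pi_*$ for the homology of a complex. An object is \emph{bounded} if it has finitely many nonzero homotopy groups. The \emph{dimension} of a complex over a field is the total dimension of its homology. A \emph{thick} subcategory is closed under shifts, cofibers and retracts.

For a commutative ring $\Lambda$, a $\Lambda$-algebra is an associative algebra in the derived category of $\Lambda$, or equivalently a dg $\Lambda$-algebra. Commutative rings and commutative $k$-algebras are discrete. We write $A^e_\Lambda=A \otimes_\Lambda A^{op}$ and call an $A^e_\Lambda$-module a \emph{$\Lambda$-linear bimodule}. Hochschild homology and cohomology are
\[
HH(A/\Lambda;M)=A \otimes_{A^e_\Lambda} M, \qquad Z(A/\Lambda;M)=\Hom_{A^e_\Lambda}(A,M).
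\]
We write $M^{(n)}$ for the $n$-fold tensor power of $M$ over $A$. The sphere spectrum is $\Sph$, and $\Sph[x]=\Sigma^\infty_+\mathbb{N}$.

Smoothness is preserved by base change, tensor products and localization, and it is transitive. We will often use the following observation. If $A$ is smooth over $\Lambda$ and $B$ is any $\Lambda$-algebra, then
\begin{equation} \label{eq:pseudo}
\text{an $A \otimes_\Lambda B$-module which is perfect over $B$ is perfect.}
\end{equation}
Indeed, $N=A \otimes_A N$ lies in the thick subcategory generated by $A \otimes_\Lambda N$.

\section{The Kodaira--Spencer class} \label{sec:KS}
In this section $\Lambda$ is a commutative ring, $O$ is a localization of $\Lambda[x]$, and $A$ is an $O$-algebra. The ring $O$ is the quotient of $O \otimes_\Lambda O$ by the nonzero divisor $x \otimes 1-1 \otimes x$. As for any hypersurface \cite{Ei}, this gives an operator of degree $-2$.

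\begin{lemma}
For an $O$-linear bimodule $M$ there is a natural cofiber sequence of $O$-linear bimodules
\[
A^e_O \otimes_{A^e_\Lambda} M \lar M \overset{\chi}{\lar} \Sigma^2 M,
\]
compatible with base change in $\Lambda$ and with localization.
\end{lemma}

\begin{proof}
The ring $HH(O/\Lambda)=O \otimes_{O \otimes_\Lambda O} O$ has homotopy groups $O$ and $O\,dx$ in degrees $0$ and $1$. Its Postnikov tower is a cofiber sequence $\Sigma O \to HH(O/\Lambda) \to O$ of modules over itself, that is, of $O$-bimodules in $O \otimes_\Lambda O$-modules. Tensoring over $O \otimes_\Lambda O$ with $A^e_\Lambda$ gives a cofiber sequence
\[
\Sigma A^e_O \lar A^e_O \otimes_{A^e_\Lambda} A^e_O \lar A^e_O
\]
of $A^e_O$-bimodules. Now tensor with $M$ and rotate.
\end{proof}

Let $M_m$ be the fiber of $\chi^m : M \to \Sigma^{2m} M$. There are cofiber sequences
\begin{equation} \label{eq:Mm}
M_m \lar M_{m+1} \lar \Sigma^{2m} M_1,
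\end{equation}
and if $M$ is bounded below then $M=\colim M_m$. Since $M_1$ is an induced module,
\begin{equation} \label{eq:M1}
HH(A/O;M_1) \simeq HH(A/\Lambda;M), \qquad \Hom_{A^e_O}(A_1,M) \simeq Z(A/\Lambda;M).
\end{equation}
We let $O$ act on $HH(A/\Lambda;M)$ through $M$. On homotopy groups this agrees with the action through $A$, because both come from the action of $\pi_0 HH(O/\Lambda)=O$.

\begin{lemma} \label{lem:homology}
Suppose that $M$ is bounded below and that $HH(A/\Lambda;M)$ is perfect over $O$.
\begin{enumerate}
\item If $O$ is regular, then $HH(A/O;M_m)$ is perfect over $O$ for all $m$.
\item If $O$ is a field, then $\dim HH(A/O;M) \leq \sup_m \dim HH(A/O;M_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:Mm}) and (\ref{eq:M1}), $\pi_* HH(A/O;M_m)$ is finitely generated, which gives (1). The same formulas show that for each $j$ the sequence $\pi_j HH(A/O;M_m)$ is eventually constant. Its colimit is $\pi_j HH(A/O;M)$, which gives (2).
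\end{proof}

For the next lemma, let $R$ be a commutative noetherian $O$-algebra and suppose that $A$ is an $R$-algebra. Then $R$ acts on $Z=Z(A/O;A)$ through the coefficients, and precomposition with $\chi : A \to \Sigma^2 A$ is $R$-linear. We put
\[
\widehat{Z}=\colim \big( Z \overset{\chi}{\lar} \Sigma^2 Z \overset{\chi}{\lar} \Sigma^4 Z \lar \cdots \big).
\]

\begin{lemma} \label{lem:cohomology}
Suppose that $A$ is smooth over $\Lambda$ and that $\pi_* A$ is finitely generated over $R$.
\begin{enumerate}
\item If $\widehat{Z}=0$ then $\chi \in \pi_{-2} Z$ is nilpotent. If $\chi$ is nilpotent then $A$ is smooth over $O$.
\item Each $\pi_j \widehat{Z}$ is a finitely generated $R$-module.
\item The formation of $Z$ and $\widehat{Z}$ commutes with localization of $\Lambda$, $O$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $1 \in \pi_0 Z$ dies in the colimit. Since $A$ is smooth over $\Lambda$, the bimodule $A_1$ is perfect over $A^e_O$, and hence so is each $A_m$. If $\chi^m=0$ then $A$ is a retract of $A_m$. This proves (1).

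The $R$-module $Z(A/\Lambda;A)$ lies in the thick subcategory generated by $A$, so it is bounded with finitely generated homotopy groups. We have $Z=\lim_m \Hom_{A^e_O}(A_m,A)$, and the fibers in this tower are $\Sigma^{-2m} Z(A/\Lambda;A)$. Thus
\[
\pi_j Z=\pi_j \Hom_{A^e_O}(A_m,A) \quad \text{for } m \gg 0,
\]
and this is finitely generated. The cofiber sequence $\Sigma^{-2} Z \to Z \to Z(A/\Lambda;A)$ shows that $\chi : \pi_j Z \to \pi_{j-2} Z$ is an isomorphism for $j \ll 0$. This proves (2).

If $A'$ is a localization of $A$ at a subset of $R$, then $Z(A'/O;A')=Z(A/O;A')$ by adjunction. Each $\Hom_{A^e_O}(A_m,-)$ commutes with localization, and the tower above stabilizes at least as fast for $A'$ as for $A$. Finally, inverting elements of $\Lambda$ or $O$ which already act invertibly on $A'$ does not change the enveloping algebras. This proves (3).
\end{proof}

The following finiteness condition is the one needed in characteristic $p$.

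\begin{definition}
An $O$-linear bimodule $M$ is \emph{small} over $\Lambda$ if it is perfect over $A^e_\Lambda$ and $HH(A/\Lambda;M^{(n)})$ is perfect over $O$ for all $n \geq 1$.
\end{definition}

Smallness is preserved by base change in $\Lambda$ and by localization of $O$.

\begin{lemma} \label{lem:small}
If $A$ is smooth over $\Lambda$, then every $O$-linear bimodule which is perfect over $O$ is small.
\end{lemma}

\begin{proof}
Let $B$ be an $O$-algebra which is smooth over $\Lambda$, and let $N$ be a $B$-module which is perfect over $O$. By (\ref{eq:pseudo}), $N$ is perfect over $B \otimes_\Lambda O$. Its base change along $B \otimes_\Lambda O \to B$ is the cofiber of $x \otimes 1-1 \otimes x$ on $N$, which is $N \oplus \Sigma N$. Hence $N$ is perfect over $B$.

Now let $M$ be as in the statement. Taking $B=A^e_\Lambda$, with $O$ acting on the first factor, shows that $M$ is perfect over $A^e_\Lambda$. Taking $B=A$ shows that $M$ is a perfect left $A$-module, so by induction each $M^{(n)}$ is perfect over $O$. Since $A$ is smooth, $HH(A/\Lambda;M^{(n)})$ lies in the thick subcategory of $O$-modules generated by $M^{(n)}$.
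\end{proof}

\section{A Cartier isomorphism with coefficients} \label{sec:Cartier}
Fix an odd prime $p$. We begin by recalling what we need about $THH$. By B\"okstedt's theorem $\pi_* THH(\F_p)=\F_p[\sigma]$ with $|\sigma|=2$, and by \cite[Corollary IV.4.13]{NS} the cyclotomic Frobenius induces an equivalence
\begin{equation} \label{eq:Bokstedt}
THH(\F_p)[\sigma^{-1}] \simeq THH(\F_p)^{tC_p}.
\end{equation}

For a ring spectrum $A$ and a bimodule $M$, the spectrum $THH(A;M^{(p)})$ has an action of $C_p$ by rotation, and there is a natural Frobenius map
\[
\varphi : THH(A;M) \lar THH(A;M^{(p)})^{tC_p};
\]
see \cite{La} or \cite[Theorems D and E]{KMN}. It is obtained by applying the Tate diagonal to each term $M \otimes_\Sph A^{\otimes q}$ of the cyclic bar construction, and for $M=A$ it is the cyclotomic Frobenius. We use three properties, which come from the corresponding properties of the Tate diagonal \cite[\S III.1, \S III.3]{NS}.
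\begin{enumerate}
\item[(F1)] The map $\varphi$ is a lax symmetric monoidal transformation in the pair $(A,M)$. In particular, if $A$ and $M$ are linear over a commutative ring $K$, then $\varphi$ is linear over $\varphi : THH(K) \to THH(K)^{tC_p}$.
\item[(F2)] The target of $\varphi$ is an exact functor of $M$. Indeed, a cofiber sequence of bimodules gives a finite $C_p$-equivariant filtration of $THH(A;M^{(p)})$ whose intermediate quotients are induced.
\item[(F3)] For an $A$-$B$-bimodule $P$ and a $B$-$A$-bimodule $Q$, the maps $\varphi$ for $(A,P \otimes_B Q)$ and for $(B,Q \otimes_A P)$ are equivalent. Both are obtained from the Tate diagonal on the bisimplicial spectrum $P \otimes_\Sph B^{\otimes i} \otimes_\Sph Q \otimes_\Sph A^{\otimes j}$.
\end{enumerate}

The next result is a variant of the main theorem of \cite{La}. We include a proof because our algebras are infinite dimensional over $\F_p$.

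\begin{proposition} \label{prop:Segal}
Let $A$ be a bounded $\F_p$-algebra and let $M$ be a perfect $A^e_{\F_p}$-module. Then $THH(A;M)$ is bounded below, and $\varphi$ induces an equivalence
\[
THH(A;M)[\sigma^{-1}] \simeq THH(A;M^{(p)})^{tC_p}.
\]
\end{proposition}

\begin{proof}
By (F1) and (\ref{eq:Bokstedt}), $\sigma$ acts invertibly on the target. So it suffices to show that $THH(A;M)$ is bounded below and that the fiber of $\varphi$ is bounded above. By (F2) the bimodules with these properties form a thick subcategory, and we may take $M=A \otimes_{\F_p} A$. By (F3) we may then replace the pair $(A,M)$ by $(\F_p,A)$. As an $\F_p$-module, $A$ is a finite sum of shifts of vector spaces, so it remains to treat the pair $(\F_p,\bigoplus_I \F_p)$ for a set $I$.

Write $E=THH(\F_p)$. The source of $\varphi$ is now $\bigoplus_I E$, and the target is the Tate construction on $\bigoplus_{I^p} E$. The group $C_p$ acts freely on the complement of the diagonal in $I^p$, so the target is $(\bigoplus_I E)^{tC_p}$. By naturality $\varphi$ is the composite
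\[
\textstyle \bigoplus_I E \lar \bigoplus_I E^{tC_p} \lar (\bigoplus_I E)^{tC_p}.
\]
The first map has bounded above fiber by (\ref{eq:Bokstedt}), and we claim that the second is an equivalence. The Tate construction commutes with Postnikov limits \cite[Lemma I.2.6]{NS} and with sums of uniformly bounded spectra, so
\[
\textstyle (\bigoplus_I E)^{tC_p}=\lim_n \bigoplus_I (\tau_{\leq n} E)^{tC_p}.
\]
For each $j$, the groups $\pi_j (\tau_{\leq n} E)^{tC_p}$ form a tower of finite groups whose limit $\pi_j E^{tC_p}$ is finite. Such a tower is pro-isomorphic to its limit. This remains true after taking the sum over $I$, and the claim follows.
\end{proof}

From now until the end of section \ref{sec:Weyl} we put
\[
K=\F_p(x), \qquad H=HH(K/\F_p).
\]
Thus $H$ is an $E_\infty$ ring with an action of $S^1$, with $\pi_* H=K \oplus K\,dx$, and truncation gives an equivariant map $H \to K$. For a $K$-algebra $A$ and a $K$-linear bimodule $M$, the spectrum
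\[
THH(A/\Sph[x];M)=THH(A;M) \otimes_{THH(\Sph[x])} \Sph[x]
\]
is a module over $THH(K/\Sph[x])$. Since $K$ is a localization of $\F_p \otimes_\Sph \Sph[x]$, this ring has homotopy groups $K[\sigma]$. Let
\[
c(M)=\operatorname{rank}_{K[\sigma^{\pm 1}]} \pi_* THH(A/\Sph[x];M)[\sigma^{-1}],
\]
which a priori may be infinite.

\begin{proposition} \label{prop:Cartier}
Let $A$ be a bounded $K$-algebra and let $M$ be a $K$-linear bimodule which is small over $\F_p$. Let $r=\dim_K HH(A/\F_p;M)$, and let $X=HH(A/\F_p;M^{(p)})$, regarded as a $C_p$-equivariant $H$-module.
\begin{enumerate}
\item Each $\pi_j X^{tC_p}$ has length at most $r$ over $\pi_0 H^{tC_p}$.
\item The $K^{tC_p}$-module $X^{tC_p} \otimes_{H^{tC_p}} K^{tC_p}$ is a sum of $c(M)$ shifted copies of $K^{tC_p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=THH(A;M)$ and $U=THH(A;M^{(p)})$, so that $X=U \otimes_{THH(\F_p)} \F_p$. By evenness $\sigma$ lifts to $\pi_2 THH(\F_p)^{hS^1}$, so $\F_p$ is the cofiber of an equivariant module map $\Sigma^2 THH(\F_p) \to THH(\F_p)$. Hence
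\[
X^{tC_p} \simeq U^{tC_p} \otimes_{THH(\F_p)^{tC_p}} \F_p^{tC_p} \simeq T \otimes_{THH(\F_p)} \F_p^{tC_p},
\]
where the second equivalence is Proposition \ref{prop:Segal}. This is an equivalence of $THH(K)$-modules, with $THH(K)$ acting on $X^{tC_p}$ through $\varphi$. The $THH(\F_p)[\sigma^{-1}]$-module $\F_p^{tC_p}$ is free on one even and one odd generator, so
\[
X^{tC_p} \simeq T[\sigma^{-1}] \oplus \Sigma T[\sigma^{-1}].
\]
Now $T$ is bounded below and $T/\sigma=HH(A/\F_p;M)$, so $\pi_* T$ is generated over $K[\sigma]$ by at most $r$ elements. Therefore $\pi_j X^{tC_p}$ has dimension at most $r$ over the subfield $\varphi(K)$ of $\pi_0 H^{tC_p}$. This proves (1).

The same argument for the pair $(K,K)$ gives $H^{tC_p} \simeq THH(K) \otimes_{THH(\F_p)} \F_p^{tC_p}$. It follows that $X^{tC_p} \simeq T \otimes_{THH(K)} H^{tC_p}$, and so
\begin{equation} \label{eq:basechange}
X^{tC_p} \otimes_{H^{tC_p}} K^{tC_p} \simeq T \otimes_{THH(K)} K^{tC_p}.
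\end{equation}
By \cite[Construction 11.5]{BMS}, the composite
\[
THH(\Sph[x]) \overset{\varphi}{\lar} THH(\Sph[x])^{tC_p} \lar \Sph[x]^{tC_p}
\]
factors as a map of $E_\infty$ rings through the augmentation $THH(\Sph[x]) \to \Sph[x]$. Hence the map $THH(K) \to K^{tC_p}$ in (\ref{eq:basechange}) factors through $THH(K/\Sph[x])$. It sends $\sigma$ to a unit by (\ref{eq:Bokstedt}). So the right side of (\ref{eq:basechange}) is the base change of $THH(A/\Sph[x];M)[\sigma^{-1}]$ along $THH(K/\Sph[x])[\sigma^{-1}] \to K^{tC_p}$. Since $K[\sigma^{\pm 1}]$ is a graded field, this proves (2).
\end{proof}

\section{Modules over the Weyl algebra} \label{sec:Weyl}
Let $\M$ be the category of $H$-modules in spectra with an action of $S^1$. It is linear over $\F_p^{hS^1}$, whose homotopy is $\F_p[t]$ with $|t|=-2$. Since $BS^1$ is simply connected, the heart of the Postnikov t-structure on $\M$ is the category of $K$-vector spaces. Put
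\[
G=H^{tS^1}, \qquad L=K^{tS^1},
\]
so that $L$ is a commutative $G$-algebra with $\pi_* L=K[t^{\pm 1}]$.

The Postnikov tower of $H$ is a cofiber sequence
\begin{equation} \label{eq:theta}
H \lar K \overset{\theta}{\lar} \Sigma^2 K
\end{equation}
in $\M$. With $\partial=t^{-1}\theta$ we get a cofiber sequence of $G$-modules
\begin{equation} \label{eq:GL}
G \lar L \overset{\partial}{\lar} L.
\end{equation}
As a map of $\F_p$-modules with an action of $S^1$, the $k$-invariant $\theta$ is, up to sign, $t$ times Connes' operator $\pi_0 H \to \pi_1 H$. That operator is the de Rham differential. We choose the sign of $\theta$ so that $\partial$ acts on $\pi_0 L=K$ as $d/dx$. The kernel of $d/dx$ is $K^p=\F_p(x^p)$ and its cokernel is one dimensional over $K^p$. Therefore
\begin{equation} \label{eq:G}
\pi_* G=K^p[t^{\pm 1}] \otimes E(\omega),
\end{equation}
where $E(\omega)$ is an exterior algebra on a class of odd degree.

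Let $D=K\langle \partial \rangle$ be the Ore extension with $\partial f=f\partial+f'$ for $f \in K$. It has left and right division algorithms. In particular it is a left and right principal ideal domain, and every finitely generated $D$-module is a direct sum of cyclic modules.

\begin{lemma} \label{lem:Weyl}
Let $\D=\End_\M(K)$. Then $\pi_* \D[t^{-1}]=D[t^{\pm 1}]$.
\end{lemma}

\begin{proof}
Applying $\Hom_\M(-,K)$ to (\ref{eq:theta}) gives a cofiber sequence
\[
\Sigma^{-2} \D \lar \D \lar K^{hS^1}
\]
in which the first map is right multiplication by $\theta$. The second map is split by the ring map $K^{hS^1} \to \D$ coming from the multiplication on $K$. Since $K$ lies in the heart, $\pi_j \D=0$ for $j>0$. By downward induction on the degree, $\pi_* \D$ is a free left $K[t]$-module on $1,\theta,\theta^2,\ldots$. The element $t$ is central. So $\D[t^{-1}]$ is even, and $\pi_0 \D[t^{-1}]$ has the left $K$-basis $1,\partial,\partial^2,\ldots$.

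For $f \in K$, the element $\theta f \in \pi_{-2} \D$ is a combination of $\theta$ and $t$. Thus $\partial f=a\partial+b$ for some $a,b \in K$. Letting both sides act on $1 \in \pi_0 L$ gives $b=f'$, and letting them act on $x$ then gives $a=f$.
\end{proof}

The ring $\D[t^{-1}]$ acts on $L$ by $G$-module maps. For $P \in D$, let $L/P$ be the cofiber of $P : L \to L$.

\begin{lemma} \label{lem:ODE}
If $P \in D$ is nonzero of order $m$, then $(L/P) \otimes_G L$ has rank at most $2m$ over $L$.
\end{lemma}

\begin{proof}
Let $Q=\pi_0(L \otimes_G L)$. The ring $D$ acts on $Q$ through the first factor, and we regard $Q$ as a $K$-vector space through the second factor. By (\ref{eq:G}), each group $\operatorname{Tor}_s^{\pi_* G}(\pi_* L,\pi_* L)$ in the K\"unneth spectral sequence is a copy of $(K \otimes_{K^p} K)[t^{\pm 1}]$ in even total degree. So $L \otimes_G L$ is even, and $Q$ is the union of finite dimensional subspaces $Q_0 \subset Q_1 \subset \cdots$ which are stable under $D$. Since $(d/dx)^p=0$ on $K$, the operator $\partial^p$ is zero on each $Q_s/Q_{s-1}$. Hence $\partial$ is locally nilpotent on $Q$.

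Tensoring (\ref{eq:GL}) with $L$ shows that the kernel of $\partial$ on $Q$ is $1 \otimes K$. The multiplication map $\mu : Q \to K$ is injective on this kernel. Therefore every nonzero $v \in Q$ has $\mu(\partial^j v) \neq 0$ for some $j$, namely the largest $j$ with $\partial^j v \neq 0$.

Suppose that $Pv=0$ and that $\mu(\partial^i v)=0$ for $0 \leq i<m$. Every $\partial^j$ is congruent modulo the left ideal $DP$ to an operator $\sum_{i<m} f_i \partial^i$. So $\mu(\partial^j v)=\sum f_i \, \mu(\partial^i v)=0$ for all $j$, and $v=0$. This shows that the kernel of $P$ on $Q$ has dimension at most $m$. The cokernel of $P$ on the finite dimensional space $Q_s$ then has dimension at most $m$, and passing to the colimit, so does the cokernel of $P$ on $Q$. These two spaces are $\pi_1$ and $\pi_0$ of $(L/P) \otimes_G L$.
\end{proof}

\begin{proposition} \label{prop:dichotomy}
Let $Y \in \M$ be such that $\pi_* Y$ is finite dimensional over $K$. If each $\pi_j Y^{tS^1}$ has dimension less than $p$ over $\pi_0 G=K^p$, then $Y^{tS^1} \otimes_G L$ has finite rank over $L$.
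\end{proposition}

\begin{proof}
The Postnikov tower shows that $Y$ lies in the thick subcategory generated by $K$. Hence $N=\Hom_\M(K,Y)[t^{-1}]$ is a perfect right $\D[t^{-1}]$-module, and the natural map
\[
N \otimes_{\D[t^{-1}]} L \lar Y^{tS^1}
\]
is an equivalence of $G$-modules. By Lemma \ref{lem:Weyl}, $\pi_0 N$ and $\pi_1 N$ are finite sums of modules of the form $D$ or $D/PD$ with $P \neq 0$. Choosing generators gives a map to $N$ from a finite sum of shifts of $\D[t^{-1}]$ and of cofibers of such operators $P$, and this map is an equivalence. So $Y^{tS^1}$ is a finite sum of shifts of $G$-modules of the form $L$ or $L/P$.

The module $L$ cannot occur, because $\pi_0 L=K$ has dimension $p$ over $K^p$. The result now follows from Lemma \ref{lem:ODE}.
\end{proof}

Combining this with the Cartier isomorphism gives our main result in characteristic $p$.

\begin{theorem} \label{thm:charp}
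Let $A$ be a bounded $K$-algebra and let $M$ be a $K$-linear bimodule which is small over $\F_p$. If $\dim_K HH(A/\F_p;M)<p$, then $c(M)$ is finite.
\end{theorem}

\begin{proof}
Let $X$ and $r$ be as in Proposition \ref{prop:Cartier}, and let $Y \in \M$ be obtained from $X$ by coinduction from $C_p$ to $S^1$. The underlying $H$-module of $Y$ is the module of sections of a local system on the circle $S^1/C_p$ with fiber $X$. Since $M$ is small, $\pi_* X$ is finite dimensional over $K$, and hence so is $\pi_* Y$. We have $Y^{hS^1} \simeq X^{hC_p}$ as $H^{hS^1}$-modules. For bounded $\F_p$-modules, both Tate constructions are obtained from the homotopy fixed points by inverting $t$. Thus
\[
Y^{tS^1} \simeq X^{tC_p}
\]
as $G$-modules.

For any $\F_p$-module $V$ with an action of $S^1$ we have $V^{tC_p} \simeq V^{tS^1} \otimes_{\F_p^{tS^1}} \F_p^{tC_p}$, by \cite[Lemma IV.4.12]{NS}. Applying this to $H$ and $K$ has two consequences.

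First, $\pi_* H^{tC_p}=\pi_* G \otimes E(\epsilon)$ with $\epsilon$ of odd degree. So $\pi_0 H^{tC_p}$ is a square-zero extension of $K^p$, and the length of a module over it is its dimension over $K^p$. By Proposition \ref{prop:Cartier}(1), each $\pi_j Y^{tS^1}$ has dimension at most $r<p$ over $K^p$.

Second, $K^{tC_p} \simeq H^{tC_p} \otimes_G L$, so
\[
X^{tC_p} \otimes_{H^{tC_p}} K^{tC_p} \simeq Y^{tS^1} \otimes_G L.
\]
The right side has finite rank over $L$ by Proposition \ref{prop:dichotomy}. By Proposition \ref{prop:Cartier}(2), $c(M)$ is finite.
\end{proof}

\begin{remark}
A bound on the dimension is necessary. For $A=M=\F_p(w)$ with $x=w^p$, the dimension of $HH(A/\F_p;M)$ is $2p$. This algebra is obtained from the $\Sph[x]$-algebra $\Sph[w]$ by base change, so $c(M)=\dim_K HH(A/K;A)$, which is infinite. Here the free module does occur in the proof of Proposition \ref{prop:dichotomy}.
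\end{remark}

\section{From characteristic $p$ to characteristic $0$} \label{sec:lift}
Theorem \ref{thm:charp} says nothing directly about relative Hochschild homology in characteristic $p$, since that is obtained by setting $\sigma=0$ rather than by inverting $\sigma$. But we can compare both theories with characteristic $0$, where the dependence on $\sigma$ is trivial.

Make $\Z_{(p)}$ into an $\Sph[z]$-algebra by $z \mapsto p$, and let $V=THH(\Z_{(p)}/\Sph[z])$. Its homotopy groups are finitely generated over $\Z_{(p)}$, and $V/p=V \otimes_{\Sph[z]} \Sph=THH(\F_p)$. It follows that
\[
\pi_* V=\Z_{(p)}[\sigma];
\]
compare \cite[Proposition 11.10]{BMS} and \cite[Theorem 3.1]{KN}.

\begin{theorem} \label{thm:arithmetic}
Let $h \in \Z[x]$ be nonzero, let $A$ be a bounded $\Z[x,1/h]$-algebra, and let $M$ be a $\Z[x,1/h]$-linear bimodule which is small over $\Z$. Then, with $K=\Q(x)$, the complex $HH(A_K/K;M_K)$ is finite dimensional over $K$.
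\end{theorem}

\begin{proof}
Since $HH(A/\Z;M)$ is a perfect complex, the dimensions of its fibers over $\Z[x,1/h]$ are bounded by some $r$. Choose an odd prime $p>r$ such that $h$ is nonzero modulo $p$. Let $O$ be the local ring of $\Z[x]$ at the prime ideal $(p)$. It is a discrete valuation ring with fraction field $K$ and residue field $\F_p(x)$. We replace $A$ and $M$ by their localizations over $O$, and we denote reduction modulo $p$ by a bar. By Theorem \ref{thm:charp}, the number $c=c(\overline{M})$ is finite.

For an $O$-linear bimodule $N$, let
\[
W(N)=THH(A/\Sph[x,z];N)=THH(A/\Sph[x];N) \otimes_{THH(\Z_{(p)})} V.
\]
Then $\pi_* W(N)$ is a graded $O[\sigma]$-module, and base change gives
\begin{align}
W(N)/\sigma &\simeq HH(A/O;N), \label{eq:W1} \\
W(N)/p &\simeq THH(\overline{A}/\Sph[x];\overline{N}), \label{eq:W2} \\
W(N)[1/p] &\simeq HH(A_K/K;N_K) \otimes_\Q V[1/p]. \label{eq:W3}
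\end{align}
The last formula uses $THH(\Z_{(p)})[1/p]=\Q$.

We apply this to $N=M_m$, the fiber of $\chi^m : M \to \Sigma^{2m} M$. This bimodule is perfect over $A^e_\Z$. Since $THH(A;A \otimes_\Z A) \simeq THH(\Z;A)$ is bounded below, so are $THH(A;M_m)$ and $W(M_m)$. By (\ref{eq:W1}) and Lemma \ref{lem:homology}(1), $\pi_*(W(M_m)/\sigma)$ is finitely generated over $O$. Hence $\Pi=\pi_* W(M_m)$ is finitely generated over $O[\sigma]$.

By Nakayama's lemma at the prime ideal $(p)$ of $O[\sigma]$, the generic rank of $\Pi$ is at most the rank of the ordinary quotient $\Pi/p\Pi$ over $\F_p(x)[\sigma]$. This quotient embeds in $\pi_*(W(M_m)/p)$. Thus (\ref{eq:W2}) and (\ref{eq:W3}) give
\[
\dim_K HH(A_K/K;(M_m)_K) \leq c(\overline{M_m}).
\]
But $\overline{M_m}$ is the fiber of a map between two shifts of $\overline{M}$, so the right side is at most $2c$ for every $m$. Lemma \ref{lem:homology}(2) finishes the proof.
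\end{proof}

\begin{remark}
The algebra $A$ in Theorem \ref{thm:arithmetic} need not be proper over any commutative ring. For example, if $A$ is bounded and smooth over $\Z$, and $\pi_* HH(A/\Z;A)$ is finitely generated over $\Z[x,1/h]$, then the theorem applies with $M=A$.
\end{remark}

\section{Rings of definition} \label{sec:spread}
To\"en \cite{To} proved that a smooth and proper dg algebra is defined over a finitely generated ring. We need a version in which smoothness and properness hold over different rings. It is convenient to let the second ring be a Laurent polynomial ring, so we fix $\Gamma=\Z^n$. We use that $B \mapsto \Perf(B)$ commutes with filtered colimits of algebras.

\begin{lemma} \label{lem:descend}
Let $B=\colim B_i$ be a filtered colimit of $\Z$-algebras, and let $N_i$ be a perfect $B_i[\Gamma]$-module for some $i$. If $N=B \otimes_{B_i} N_i$ is perfect over $B$, then $N_j=B_j \otimes_{B_i} N_i$ is perfect over $B_j$ for large $j$.
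\end{lemma}

\begin{proof}
We can regard $N$ as a local system of perfect $B$-modules on the torus $K(\Gamma,1)$. The torus is a finite complex, so $N$ descends to a local system $N'_j$ of perfect $B_j$-modules. For the same reason $N_j'$ is a compact $B_j[\Gamma]$-module. The perfect $B_j[\Gamma]$-modules $N_j$ and $N'_j$ become equivalent over $B[\Gamma]$, so they are equivalent for large $j$.
\end{proof}

For the rest of this section, $k$ is a field of characteristic $0$ and $A$ is a $k[\Gamma]$-algebra which is perfect over $k[\Gamma]$ and smooth over $k$.

\begin{lemma} \label{lem:compact}
The algebra $A$ is a compact object in the category of $k$-algebras.
\end{lemma}

\begin{proof}
For a $k$-algebra $B$, let $\mathcal{F}(B)$ be the category of $A \otimes_k B^{op}$-modules which are perfect over $B^{op}$. The space of algebra maps $A \to B$ is the fiber over the object $B$ of the map of maximal subgroupoids induced by $\mathcal{F}(B) \to \Perf(B^{op})$. So it suffices to show that $\mathcal{F}$ commutes with filtered colimits.

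Let $B=\colim B_i$. By (\ref{eq:pseudo}), $\mathcal{F}(B)$ is a full subcategory of $\Perf(A \otimes_k B^{op})$, and the same holds for each $B_i$. So $\colim \mathcal{F}(B_i) \to \mathcal{F}(B)$ is fully faithful. An object of $\mathcal{F}(B)$ descends to a perfect $A \otimes_k B_i^{op}$-module. This is perfect over $B_i^{op}[\Gamma]$, because $A$ is perfect over $k[\Gamma]$. By Lemma \ref{lem:descend} it lies in $\mathcal{F}(B_j)$ for large $j$.
\end{proof}

\begin{proposition} \label{prop:spread}
There are a subring $\Lambda \subset k$ which is smooth of finite type over $\Z$ and a $\Lambda[\Gamma]$-algebra $A_0$ which is perfect over $\Lambda[\Gamma]$ and smooth over $\Lambda$, such that $A_0 \otimes_\Lambda k \simeq A$ as $k[\Gamma]$-algebras. The ring $\Lambda$ can be chosen to contain any given finite subset of $k$.
\end{proposition}

\begin{proof}
The field $k$ is the filtered union of its subrings $\Lambda$ which are smooth of finite type over $\Z$. We enlarge $\Lambda$ as needed. A compact algebra over a filtered colimit of commutative rings descends to a compact algebra over one of them \cite{To}, \cite[\S 2]{Ma}, and compact algebras are smooth \cite[Proposition 2.14]{TV}. So by Lemma \ref{lem:compact} the $k$-algebra $A$ descends to a compact, smooth $\Lambda$-algebra $A_0$.

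We first bound $A_0$. The $k[\Gamma]$-module $A$ descends to a perfect $\Lambda[\Gamma]$-module $P$. By compactness, the left multiplication map $A \to \End_{k[\Gamma]}(A)$ descends to a map $A_0 \to \End_{\Lambda[\Gamma]}(P)$. This makes $P$ an $A_0[\Gamma]$-module, which is perfect by (\ref{eq:pseudo}). By Lemma \ref{lem:descend} we may assume that $P$ is perfect over $A_0$, and then that the equivalence of left modules $P \otimes_\Lambda k \simeq A$ descends to an equivalence $P \simeq A_0$.

It follows that $A_0$ has finite Tor-amplitude over $\Lambda$. Moreover, the standard generators of $\Gamma$ act on $\pi_* P=\pi_* A_0$ as right multiplication by units $u_1,\ldots,u_n \in \pi_0 A_0$, and $\pi_* A_0$ is finitely generated over $\Lambda[u_1^{\pm 1},\ldots,u_n^{\pm 1}]$. These properties persist when $\Lambda$ is enlarged.

Next we descend the $k[\Gamma]$-algebra structure. Let $Z_\Lambda=Z(A_0/\Lambda;A_0)$, the $E_2$-algebra of endomorphisms of the identity functor on right $A_0$-modules. Since $A_0$ is smooth, $Z_\Lambda$ commutes with base change and lies in the thick subcategory of $\Lambda$-modules generated by $A_0$. So $Z_k=\colim Z_{\Lambda'}$, where $\Lambda'$ runs over the enlargements of $\Lambda$, and the $Z_{\Lambda'}$ are uniformly bounded above.

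A $k[\Gamma]$-linear structure on the $k$-linear category of right $A$-modules is the same as a map of $E_2$ $k$-algebras $k[\Gamma] \to Z_k$ \cite[\S 4.8.5, \S 5.3.1]{Lu}. This in turn is the same as a pointed map
\[
K(\Gamma,2) \lar B^2 GL_1(Z_k)=\colim B^2 GL_1(Z_{\Lambda'}).
\]
The source has finite skeleta and the spaces in the colimit are uniformly truncated, so the given map factors through one of them. After enlarging $\Lambda$, the category of right $A_0$-modules is therefore $\Lambda[\Gamma]$-linear. Its endomorphism algebra $A_0=\End(A_0)$ is then a $\Lambda[\Gamma]$-algebra whose base change to $k$ is $A$.

The images of the generators of $\Gamma$ under the new map $\Lambda[\Gamma] \to \pi_0 A_0$ agree with the $u_i$ in $\pi_0 A$. After a last enlargement they agree in $\pi_0 A_0$. So $\pi_* A_0$ is finitely generated over the regular ring $\Lambda[\Gamma]$, and $A_0$ is perfect.
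\end{proof}

\section{The theorems of Sard and Bertini}
We start with the case of one function.

\begin{proposition} \label{prop:onevariable}
Let $k$ be a field of characteristic $0$, let $R$ be a finitely generated commutative $k[x]$-algebra, and let $A$ be an $R$-algebra which is smooth over $k$, with $\pi_* A$ finitely generated over $R$. Put $K=k(x)$. Then $\chi$ is nilpotent in $\pi_* Z(A_K/K;A_K)$.
\end{proposition}

\begin{proof}
Let $Z=Z(A_K/K;A_K)$. By Lemma \ref{lem:cohomology}(1), it suffices to show that $\widehat{Z}$ vanishes after localizing at an arbitrary maximal ideal $\mathfrak{m}$ of $R_K$.

Choose generators $y_1,\ldots,y_n$ of $R$ over $k[x]$. After adding $1$ to some of them we may assume that none lies in $\mathfrak{m}$. By Lemma \ref{lem:cohomology}(3) we may invert $x$ and the $y_i$. Then $R$ is a quotient of
\[
k[\Gamma]=k[x^{\pm 1},y_1^{\pm 1},\ldots,y_n^{\pm 1}],
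\]
and $A$ is perfect over $k[\Gamma]$. Let $f_i \in K[y_i]$ be the minimal polynomial of $y_i$ in $R_K/\mathfrak{m}$. It is monic and has nonzero constant term. The bimodule
\[
N=A_K/(f_1,\ldots,f_n)
\]
is finite dimensional over $K$. Let $N^\vee$ be its $K$-linear dual. We claim that
\begin{equation} \label{eq:claim}
\dim_K HH(A_K/K;N^\vee)<\infty.
\end{equation}

Assume this for the moment. The $K$-linear dual of the complex in (\ref{eq:claim}) is $Z(A_K/K;N)=Z/(f_1,\ldots,f_n)$. This is therefore bounded, and so $\widehat{Z}/(f_1,\ldots,f_n)=0$. By Lemma \ref{lem:cohomology}(2), each homotopy group of each $\widehat{Z}/(f_1,\ldots,f_i)$ is finitely generated over $R_K$. Since the $f_i$ lie in $\mathfrak{m}$, Nakayama's lemma and downward induction on $i$ give $\widehat{Z}_\mathfrak{m}=0$.

It remains to prove (\ref{eq:claim}). Choose $\Lambda$ and $A_0$ as in Proposition \ref{prop:spread}. Taking $\Lambda$ large enough, we can find a monic $g \in \Lambda[x]$, divisible by $x$, such that the coefficients of the $f_i$ lie in $O=\Lambda[x,1/g]$ and their constant terms are units of $O$. Replace $A_0$ by $A_0[1/g]$. The ring $O[y_1^{\pm 1},\ldots,y_n^{\pm 1}]/(f_1,\ldots,f_n)$ is finite and free over $O$, so $A_0/(f_1,\ldots,f_n)$ is perfect over $O$. Let $M$ be its $O$-linear dual, an $O$-linear $A_0$-bimodule with $M \otimes_O K=N^\vee$. By Lemmas \ref{lem:small} and \ref{lem:homology}(1), the complexes
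\[
C_m=HH(A_0/O;M_m)
\]
are perfect over $O$.

A closed point of $\Spec (\Lambda \otimes \Q)$ gives a ring map from $\Lambda$ to a number field $F$. It factors through $\Lambda'=\mathcal{O}_F[1/e]$ for some integer $e>0$, and we may assume that $\Lambda'$ is finite \'etale over $\Z[1/e]$. Choose a nonzero $h \in \Z[x]$ which is divisible by $e$ in $\Z[x]$ and by the image of $g$ in $\Lambda'[x]$. A suitable multiple of the norm of $g$ will do. Let $A'$ and $M'$ be the base changes of $A_0$ and $M$ along $O \to \Lambda'[x,1/h]$.

The $\Z[x,1/h]$-algebra $A'$ is bounded and smooth over $\Z$, and $M'$ is perfect over $\Z[x,1/h]$. So $M'$ is small by Lemma \ref{lem:small}, and Theorem \ref{thm:arithmetic} applies. Since $F(x)$ is finite and separable over $\Q(x)$, Hochschild homology relative to these two fields is the same. We conclude that
\[
d=\dim_{F(x)} \big( HH(A_0/O;M) \otimes_O F(x) \big)
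\]
is finite. By the definition of $M_m$, the complex $C_m \otimes_O F(x)$ has dimension at most $2d$ for all $m$. The fiber dimension of a perfect complex over the domain $O$ is smallest at the generic point, so $\dim_K (C_m \otimes_O K) \leq 2d$ as well. Now (\ref{eq:claim}) follows from Lemma \ref{lem:homology}(2).
\end{proof}

\begin{theorem} \label{thm:main}
Let $k$ be a field of characteristic $0$ and let $S \to R$ be a map of finitely generated commutative $k$-algebras, with $S$ a domain. Let $A$ be a dg $R$-algebra whose total homology is finitely generated over $R$. If $A$ is smooth over $k$, then there is a nonzero $g \in S$ such that $A[1/g]$ is smooth over $S[1/g]$.
\end{theorem}

\begin{proof}
Choose $x_1,\ldots,x_d \in S$ forming a transcendence basis of its fraction field over $k$. We show by induction on $i$ that there is a nonzero $g_i \in k[x_1,\ldots,x_i]$ such that $A[1/g_i]$ is smooth over $\Lambda_i=k[x_1,\ldots,x_i,1/g_i]$. For $i=0$ we take $g_0=1$.

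Given $g_{i-1}$, let $O=\Lambda_{i-1}[x_i]$ and $B=A[1/g_{i-1}]$. Let $k'$ be the fraction field of $\Lambda_{i-1}$ and let $K=k'(x_i)$. Proposition \ref{prop:onevariable} applies to $B \otimes_{\Lambda_{i-1}} k'$ over the ground field $k'$. By Lemma \ref{lem:cohomology}(3), it shows that $\chi$ is nilpotent in $\pi_* Z(B/O;B) \otimes_O K$. So $h\chi^m=0$ for some $m$ and some nonzero $h \in k[x_1,\ldots,x_i]$. By Lemma \ref{lem:cohomology}(1) and (3), $B[1/h]$ is smooth over $O[1/h]$, and we take $g_i=hg_{i-1}$.

Finally, choose a nonzero multiple $g \in S$ of $g_d$ such that $S[1/g]$ is \'etale over $\Lambda_d$. The enveloping algebra of $A[1/g]$ over $S[1/g]$ is a direct factor of its enveloping algebra over $\Lambda_d$. Hence $A[1/g]$ is smooth over $S[1/g]$.
\end{proof}

The Bertini theorem follows by the argument used in \cite{RSV}. For $f \in R$ we write $A/f$ for the algebra $A \otimes_{k[s]} k$, where $s$ maps to $f$ in $R$ and to $0$ in $k$.

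\begin{corollary} \label{cor:affine}
Let $k$, $R$ and $A$ be as in Theorem \ref{thm:main}, with $A$ smooth over $k$, and let $f_1,\ldots,f_n \in R$. Then $A/(a_0+a_1f_1+\cdots+a_nf_n)$ is smooth over $k$ for all $(a_0,\ldots,a_n)$ in a dense Zariski open subset of $k^{n+1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the $R[s_1,\ldots,s_n]$-algebra $A[s_1,\ldots,s_n]$ and to $S=k[s_0,\ldots,s_n]$, where $s_0$ maps to $-\sum s_i f_i$. The algebra in the statement is the fiber at $s_i=a_i$, and smoothness is preserved by base change.
\end{proof}

Using finite affine covers, Theorem \ref{thm:main} and Corollary \ref{cor:affine} apply to any quasi-coherent sheaf of dg algebras on a variety $X$ which has bounded coherent cohomology and is smooth over $k$ on affine open subsets. In particular, for a morphism $X \to \PP^n$, the derived restriction of such a sheaf to a general hyperplane is again locally smooth. This is the extension of \cite{RSV} to sheaves of dg algebras.

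We end with the statement for categories. For a variety $Y$, a \emph{$Y$-linear category} is a small idempotent complete stable category $\C$ with an action of $\Perf(Y)$, as in \cite{Pe}. For a morphism $T \to Y$ we write $\C_T=\C \otimes_{\Perf(Y)} \Perf(T)$. A category is \emph{smooth and proper} over a commutative ring if it is of the form $\Perf(B)$ for an algebra $B$ which is smooth and perfect over that ring.

\begin{corollary} \label{cor:categories}
Let $Y$ be an integral projective variety over a field $k$ of characteristic $0$, and let $\C$ be a $Y$-linear category which is smooth and proper over $k$.
\begin{enumerate}
\item There is a dense affine open subset $U \subset Y$ such that $\C_U$ is smooth and proper over $U$.
\item If $Y=\PP^n$ with $n \geq 1$, then $\C_H$ is smooth and proper over $k$ for a general hyperplane $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E$ be a generator of $\C$. Let $\mathcal{A}$ be its quasi-coherent sheaf of endomorphisms, so that $\Hom(F,\mathcal{A})=\Hom_\C(F \otimes E,E)$ for $F \in \Perf(Y)$. Choose an embedding of $Y$ in a projective space. Every twist of $\mathcal{A}$ has finite dimensional cohomology, so Beilinson's resolution of the diagonal shows that $\mathcal{A}$ has bounded coherent cohomology sheaves.

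For a regular affine open subset $U=\Spec R$ we have $\C_U=\Perf(\mathcal{A}(U))$, and $\mathcal{A}(U)$ is perfect over $R$. Up to idempotent completion $\C_U$ is a Verdier quotient of $\C$, so it is smooth over $k$. Theorem \ref{thm:main} with $S=R$ now gives (1).

For (2), let $I \subset \PP^n \times \check{\PP}^n$ be the universal hyperplane. It is a $\PP^{n-1}$-bundle over $\PP^n$, so $\C_I$ has a semiorthogonal decomposition into $n$ copies of $\C$. The morphisms between these copies are computed in $\C$ after tensoring with vector bundles on $\PP^n$, so $\C_I$ is proper over $k$. The gluing bimodules are finite dimensional and therefore perfect by (\ref{eq:pseudo}). A gluing of smooth categories along a perfect bimodule is smooth \cite[Theorem 3.24]{LS}, so $\C_I$ is smooth over $k$ by induction on the number of components. Now apply (1) to $\C_I$, regarded as a $\check{\PP}^n$-linear category. Its fiber over the point corresponding to $H$ is $\C_H$.
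\end{proof}

\begin{thebibliography}{KMN}

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019).

\bibitem[Bi]{Bi} T.~Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal{D}$-module}, Invent. Math. \textbf{215} (2019).

\bibitem[Ef]{Ef} A.~I.~Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}, Invent. Math. \textbf{222} (2020).

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[Ka]{Ka} D.~Kaledin, \emph{Spectral sequences for cyclic homology}, in: Algebra, geometry, and physics in the 21st century, Progr. Math. \textbf{324}, Birkh\"auser, 2017.

\bibitem[Ko]{Ko} M.~Kontsevich, \emph{Holonomic $\mathcal{D}$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009).

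\bibitem[KMN]{KMN} A.~Krause, J.~McCandless and T.~Nikolaus, \emph{Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem[KN]{KN} A.~Krause and T.~Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, Compos. Math. \textbf{158} (2022).

\bibitem[La]{La} T.~Lawson, \emph{Unwinding the relative Tate diagonal}, J. Topol. \textbf{14} (2021); arXiv:2002.02034.

\bibitem[LT]{LT} R.~Lipshitz and D.~Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[LS]{LS} V.~A.~Lunts and O.~M.~Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. \textbf{108} (2014).

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Ma]{Ma} A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. \textbf{24} (2020), 2675--2708.

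\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Or]{Or} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. \textbf{366} (2020), 107096.

\bibitem[Pe]{Pe} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. \textbf{350} (2019); arXiv:1804.00132.

\bibitem[PVV]{PVV} A.~Petrov, D.~Vaintrob and V.~Vologodsky, \emph{The Gauss--Manin connection on the periodic cyclic homology}, Selecta Math. \textbf{24} (2018); arXiv:1711.02802.

\bibitem[RS]{RS} T.~Raedschelders and G.~Stevenson, \emph{Proper connective differential graded algebras and their geometric realizations}, Eur. J. Math. \textbf{8} (2022); arXiv:1903.02849.

\bibitem[RSV]{RSV} J.~V.~Rennemo, E.~Segal and M.~Van den Bergh, \emph{A non-commutative Bertini theorem}, J. Noncommut. Geom. \textbf{13} (2019), 609--616.

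\bibitem[To]{To} B.~To\"en, \emph{Anneaux de d\'efinition des dg-alg\`ebres propres et lisses}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem[TV]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007).

\end{thebibliography}

\end{document}
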